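\documentclass[a4paper]{amsart}

\usepackage[a4paper,width={16cm},left=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\la}{\lambda}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Unique continuation from a Neumann crack by inversion]
{Unique continuation from the tip of a Neumann crack:\\ a short proof by inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
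We give a short proof of the strong unique continuation principle of Felli and Siclari at the edge of a flat crack with Neumann conditions on its two faces. An inversion turns the crack into a subset of a cylinder which is mapped into itself by forward translations. One difference quotient, used as a test function, then gives a Carleman estimate. The asymptotics at the edge follow from a linear recursion. No approximating domains or frequency function are needed, and every potential with $|x|f\in L^p$, $p>N$, is allowed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorems of Felli and Siclari \cite{FS} on the behaviour, at the edge of a flat crack $\Gamma$, of solutions to the Neumann problem
\begin{equation}\label{op}
\begin{cases}
-\Delta u=fu, &\text{in } B_R\setminus\Gamma,\\[4pt]
\dfrac{\partial^+u}{\partial\nu^+}=\dfrac{\partial^-u}{\partial\nu^-}=0, &\text{on }\Gamma.
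\end{cases}
\end{equation}
Here $B_R\subset\R^N$, $N\ge2$, is the ball of radius $R$ centred at the origin, and $\Gamma$ is a closed portion of the hyperplane $\{x_N=0\}$ whose edge is of class $C^{1,1}$ and passes through $0$. The two boundary operators are the outer normal derivatives on the half-balls $B_R^\pm:=B_R\cap\{\pm x_N>0\}$.

Problems of this kind describe fractured elastic bodies, and expansions of their solutions along a smooth edge can be found in \cite{CDD}. Strong unique continuation asks whether a non-trivial solution can vanish to every order at a point. At interior points it is classically proved either by the weighted inequalities that go back to Carleman \cite{Car}, see also \cite{JK}, or by the monotonicity of Almgren's frequency, as in Garofalo and Lin \cite{GL}. The second method was brought to boundary points in \cite{AEK,AE,KN} and to planar Dirichlet--Neumann junctions in \cite{FFFN}. De Luca and Felli \cite{DF} applied it to Dirichlet cracks under a star-shapedness assumption, which De Luca \cite{DL} later removed.

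A crack presents two obstacles. Solutions are not of class $H^2$ near the edge, so the usual integrations by parts are not justified. Moreover, the contribution of the edge to these identities has in general no sign. In \cite{FS}, which contains the only proof for \eqref{op} that we know of, the edge is straightened by a special diffeomorphism and the resulting equation with variable coefficients is approximated in regular domains. This gives a Pohozaev type inequality and then a monotonicity formula, on which a blow-up analysis is based.

We remove both obstacles while keeping the Laplacian. We invert with respect to the origin and take logarithmic polar coordinates $(t,\theta)$ about a \emph{shifted} centre. This map is conformal, and for a large shift the crack grows as $t$ increases. Consequently, if $w$ has finite energy outside the crack, then so does $w(t-s,\theta)$ for $s>0$. Testing the equation with the difference of these two functions gives a Carleman estimate, since
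\[
\int\nabla w\cdot\nabla\big(w-w(\cdot-s)\big)=\frac12\int\big|\nabla\big(w-w(\cdot-s)\big)\big|^2\ge0 .
\]
Once the order of vanishing is known to be finite, the leading term is found by projecting the dyadic rescalings of $u$ onto homogeneous solutions.

Each of these devices has a precedent. The Kelvin transform is used to gain convexity of a boundary in the method of moving planes \cite{GNN,FLN}, and reductions to a star-shaped geometry, by other means, appear in \cite{AE,KN}. The multiplier $\partial_t w$ in a domain that is monotone in $t$ goes back to Rellich \cite{Rel}, and weighted estimates of the kind we use belong to the theory of Agmon and Nirenberg \cite{AN63,AN67}. One-sided translations were used for mixed boundary value problems by Savar\'e \cite{Sav}. Our recursion is a discrete form of the expansion arguments of \cite{AN63,Kon}; see Kriventsov and Li \cite{KL} for expansions at conical points under the assumption of finite vanishing order. Differentiation along the edge, which we use to compute the exponents, is familiar for slit domains \cite{DS}. The contribution of this paper is to combine the shifted inversion with the one-sided test function, so that the whole proof takes place in $H^1$.

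We now fix the assumptions. Writing $x=(x',x_{N-1},x_N)\in\R^{N-2}\times\R\times\R$, we let
\begin{equation}\label{Gamma}
\Gamma:=\{(x',x_{N-1},0):x_{N-1}\ge g(x')\},\qquad g\in C^{1,1}(\R^{N-2}),\quad g(0)=0,\quad\nabla g(0)=0.
\end{equation}
If $N=2$, the variable $x'$ is absent and $g=0$. Our only condition on the potential is
\begin{equation}\label{H}\tag{H}
|x|f\in L^p(B_R)\quad\text{for some }p\in(N,\infty).
\end{equation}
In \cite{FS} it is assumed that, for some $\epsilon\in(0,1)$, either $f\in W^{1,N/2+\epsilon}(B_R\setminus\Gamma)$, or $N\ge3$ and $|f|\le c|x|^{-2+2\epsilon}$. Both imply \eqref{H}: the first by the Sobolev embedding in $B_R^\pm$, the second by taking $p>N$ with $p(1-2\epsilon)<N$. By H\"older's inequality, \eqref{H} gives $f\in L^{p_0}(B_R)$ for some $p_0>N/2$. We call $u\in H^1(B_R\setminus\Gamma)$ a weak solution to \eqref{op} if
\[
\int_{B_R}\nabla u\cdot\nabla\phi\,dx=\int_{B_R}fu\phi\,dx
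\]
for all $\phi\in H^1(B_R\setminus\Gamma)$ vanishing near $\partial B_R$. Gradients are always taken outside the crack and regarded as functions defined almost everywhere. An element of $H^1(B_R\setminus\Gamma)$ is a pair of functions in $H^1(B_R^+)$ and $H^1(B_R^-)$ whose traces on $\{x_N=0\}$ agree outside $\Gamma$. Thus the Sobolev, trace and Rellich theorems can be applied on each half separately, and we shall do so in the other cut domains as well.

The main result is the following; it contains \cite[Theorem 1.1]{FS}.

\begin{theorem}\label{t:ucp}
Assume \eqref{Gamma} and \eqref{H}, and let $u$ be a weak solution to \eqref{op}. Suppose that
\begin{equation}\label{flat}
\int_{B_r}u^2\,dx=O(r^k)\quad\text{as }r\to0^+,\quad\text{for every }k\in\N,
\end{equation}
as is the case if $u(x)=O(|x|^k)$ for every $k\in\N$. Then $u\equiv0$ in $B_R$.
\end{theorem}

We also obtain the two companion results \cite[Theorems 1.2 and 1.3]{FS}, the second one now including $N=2$.

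\begin{theorem}\label{t:trace}
Assume \eqref{Gamma} and \eqref{H}, and let $u$ be a weak solution to \eqref{op}. If the trace on $\Gamma$ of one of the restrictions $u|_{B_R^+}$, $u|_{B_R^-}$ is $O(|x|^k)$ as $|x|\to0^+$ for every $k\in\N$, then $u\equiv0$ in $B_R$.
\end{theorem}

To describe the limit profiles, let $\tilde\Gamma:=\{x_N=0,\ x_{N-1}\ge0\}$ and $\Sigma:=\tilde\Gamma\cap\Sp$. A Neumann eigenfunction of the cut sphere, with eigenvalue $\mu$, is a non-zero $Y\in H^1(\Sp\setminus\Sigma)$ such that
\begin{equation}\label{sphere}
\int_{\Sp}\nabla_{\Sp}Y\cdot\nabla_{\Sp}\phi\,dS=\mu\int_{\Sp}Y\phi\,dS\quad\text{for all }\phi\in H^1(\Sp\setminus\Sigma).
\end{equation}
We set $\mu_k:=k(k+2N-4)/4$ for $k\in\N=\{0,1,2,\dots\}$.

\begin{theorem}\label{t:asym}
Assume \eqref{Gamma} and \eqref{H}, and let $u\not\equiv0$ be a weak solution to \eqref{op}. There are $k_0\in\N$ and an eigenfunction $Y$ of \eqref{sphere} with eigenvalue $\mu_{k_0}$ such that, with $\Phi(x):=|x|^{k_0/2}Y(x/|x|)$,
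\[
\la^{-k_0/2}u(\la\cdot)\to\Phi\quad\text{and}\quad\la^{1-k_0/2}(\nabla u)(\la\cdot)\to\nabla\Phi\quad\text{in }L^2(B_1)\quad\text{as }\la\to0^+.
\]
\end{theorem}

In Section \ref{sec:cyl} we transfer the problem to a cylinder. Section \ref{sec:carl} contains the Carleman estimate and completes the proof of Theorem \ref{t:ucp}. The eigenvalue problem \eqref{sphere} is treated in Section \ref{sec:eig}, and Theorems \ref{t:trace} and \ref{t:asym} are deduced from Theorem \ref{t:ucp} in Section \ref{sec:asym}. No result of \cite{FS} is used.

\section{An equivalent problem on a cylinder}\label{sec:cyl}

In this section we send the origin to one end of the cylinder $\Cy:=\R\times\Sp$. Let $\be$ be the $(N-1)$-th coordinate vector, let $L\ge0$ be a Lipschitz constant for $\nabla g$ on $\{|x'|\le R\}$, and let $\kappa:=L+1$. We define coordinates $(t,\theta)\in\Cy$ by
\begin{equation}\label{coord}
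e^t\theta=\frac{x}{|x|^2}+\kappa\be .
\end{equation}
Since $|x|^{-1}=|e^t\theta-\kappa\be|$, we can fix $T_0\ge1$ so that
\[
|x|\le R/2,\qquad 2\kappa|x|\le1,\qquad \tfrac12\le e^t|x|\le2\qquad\text{whenever }t\ge T_0.
\]
Then \eqref{coord} identifies $\{t>T_0\}$ with a punctured neighbourhood of the origin, and $\theta_N$ has the sign of $x_N$. The product metric of $\Cy$ is $m^{-2}|dx|^2$, where $m:=e^t|x|^2$ is comparable to $|x|$ and to $e^{-t}$. The crack becomes the closed set
\[
K:=\{(t,\theta):t\ge T_0,\ x(t,\theta)\in\Gamma\}\subset\{\theta_N=0\}.
\]

\begin{proposition}\label{p:mon}
The set $K$ has the property
\begin{equation}\label{mon}
(t,\theta)\in K\quad\Longrightarrow\quad(t+s,\theta)\in K\quad\text{for all }s>0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\theta$ with $\theta_N=0$ and write $x(t)=z/|z|^2$, where $z=e^t\theta-\kappa\be$. Since $\dot z=z+\kappa\be$, we have
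\[
\dot x=|x|^2\dot z-2(x\cdot\dot z)x=\kappa|x|^2\be-(1+2\kappa x_{N-1})x .
\]
Let $d(t):=x_{N-1}(t)-g(x'(t))$. Taylor's formula at $x'$ and $g(0)=0$ give $g(x')-x'\cdot\nabla g(x')\le\frac L2|x'|^2$, while $0\le1+2\kappa x_{N-1}\le2$. Hence, at every $t\ge T_0$ where $d(t)=0$,
\[
\dot d=\kappa|x|^2-(1+2\kappa x_{N-1})\big(g(x')-x'\cdot\nabla g(x')\big)\ge(\kappa-L)|x|^2>0 .
\]
Therefore $d$ cannot pass from a non-negative value to a negative one, which is \eqref{mon}.
\end{proof}

From now on $a:=(N-2)/2$. Gradients and integrals on $\Cy$ refer to the product metric.

\begin{proposition}\label{p:eq}
Let $u$ be a weak solution to \eqref{op}, and set $v:=m^au$ and $q:=m^2f$ on $\{t>T_0\}$. Then $v\in H^1(\{T_0<t<T\}\setminus K)$ for every $T>T_0$, and
\begin{equation}\label{veq}
\int_\Cy(\nabla v\cdot\nabla\phi+a^2v\phi)=\int_\Cy qv\phi
\end{equation}
for all $\phi\in H^1(\Cy\setminus K)$ vanishing outside a compact subset of $\{t>T_0\}$. Moreover $tq\in L^p(\{t>T_0\})$ and, if \eqref{flat} holds, $e^{\tau t}v\in L^2(\{t>T_0\})$ for every $\tau>0$.
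\end{proposition}

\begin{proof}
The function $\omega:=m^{-a}$ is even in $x_N$ and is the Kelvin transform of $z\mapsto|z+\kappa\be|^{-a}$. Since $-\Delta|z|^{-a}=a^2|z|^{-a-2}$, it satisfies $-\Delta\omega=a^2m^{-2}\omega$. For Euclidean gradients we have
\[
\nabla_xu\cdot\nabla_x(\omega\phi)=\omega^2\nabla_xv\cdot\nabla_x\phi+\nabla_x\omega\cdot\nabla_x(\omega v\phi).
\]
We test \eqref{op} with $\omega\phi$ and integrate the last term by parts in each half-space. No boundary term appears, because $\partial_{x_N}\omega=0$ on $\{x_N=0\}$. We obtain
\[
\int\omega^2\big(\nabla_xv\cdot\nabla_x\phi+a^2m^{-2}v\phi\big)\,dx=\int\omega^2fv\phi\,dx .
\]
This is \eqref{veq}, since $\omega^2=m^{2-N}$ and $dx=m^N\,dt\,dS$. Finally,
\[
\int_{\{t>T_0\}}|tq|^p=\int t^pm^{p-N}|mf|^p\,dx,\qquad
\int_{\{t>T_0\}}e^{2\tau t}v^2\le C_\tau\int_{B_R}|x|^{-2\tau-2}u^2\,dx .
\]
The first integral is finite by \eqref{H}, as $t^pm^{p-N}$ is bounded. The second is finite under \eqref{flat}, by summation over dyadic annuli.
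\end{proof}

\section{A Carleman type estimate}\label{sec:carl}

In this section $K$ is any closed subset of $\{\theta_N=0\}\subset\Cy$, possibly empty, that satisfies \eqref{mon}. We write $\|\cdot\|$ and $\|\cdot\|_{H^1}$ for the norms of $L^2(\Cy)$ and $H^1(\Cy\setminus K)$.

\begin{proposition}\label{p:carl}
Let $\tau>0$ and $h\in L^2(\Cy)$. Suppose that $w\in H^1(\Cy\setminus K)$ vanishes for $t\le1$ and satisfies
\begin{equation}\label{weq}
\int_\Cy\big(\nabla w\cdot\nabla\phi+2\tau w_t\phi+(a^2-\tau^2)w\phi\big)=\int_\Cy h\phi\quad\text{for all }\phi\in H^1(\Cy\setminus K).
\end{equation}
Then $\tau\|w/t\|\le\|h\|$.
\end{proposition}

\begin{proof}
For $s>0$ let $w^s(t,\theta):=w(t-s,\theta)$. This function is of class $H^1$ outside $K+(s,0)$, which is contained in $K$ by \eqref{mon}. Hence $\phi:=(w-w^s)/s$ is admissible in \eqref{weq}. Since $\|\nabla w^s\|=\|\nabla w\|$,
\[
\int_\Cy\nabla w\cdot\nabla\phi=\frac1{2s}\|\nabla(w-w^s)\|^2\ge0 .
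\]
We drop this term and let $s\to0^+$. On each half $\{\pm\theta_N>0\}$ of the cylinder we have $\phi\to w_t$ in $L^2$ and $\int ww_t=0$. Thus $2\tau\|w_t\|^2\le\int_\Cy hw_t$, so that $2\tau\|w_t\|\le\|h\|$. Hardy's inequality on the lines $\theta=\mathrm{const}$ gives $\|w/t\|\le2\|w_t\|$, and the claim follows.
\end{proof}

Since $p>N$, the exponent $2p/(p-2)$ is subcritical. The inequalities of H\"older and Sobolev therefore give a constant $\mathcal S=\mathcal S(N,p)$ such that
\begin{equation}\label{sob}
\|bw\|\le\mathcal S\|b\|_{L^p(\Cy)}\|w\|_{H^1}\quad\text{for all }b\in L^p(\Cy),\ w\in H^1(\Cy\setminus K).
\end{equation}

\begin{proposition}\label{p:van}
Let $v$ solve \eqref{veq}, with $e^{\tau t}v\in L^2(\{t>T_0\})$ for every $\tau>0$. If $T>T_0$ is such that
\begin{equation}\label{small}
\mathcal S\|tq\|_{L^p(\{t>T\})}\le\tfrac18,
\end{equation}
then $v=0$ for $t>T+2$.
\end{proposition}

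\begin{proof}
Let $\psi=\psi(t)$ be smooth, with compact support in $[T,\infty)$. Testing \eqref{veq} with $\psi^2v$ and using \eqref{sob} and \eqref{small}, we find
\[
\|\nabla(\psi v)\|^2\le\|\psi'v\|^2+\int_\Cy q(\psi v)^2\le\|\psi'v\|^2+\tfrac18\|\psi v\|_{H^1}^2,
\]
and hence the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\psi v\|_{H^1}\le2\big(\|\psi v\|+\|\psi'v\|\big).
\end{equation}
By cutting off at infinity and using the decay of $v$, we see that $\psi v\in H^1(\Cy\setminus K)$ and \eqref{cacc} holds whenever $\psi$ vanishes for $t\le T$ and $\psi,\psi'$ grow at most exponentially.

Fix a smooth $\chi=\chi(t)$ with $\chi=0$ for $t\le T$ and $\chi=1$ for $t\ge T+1$. For $\tau\ge1$ let $w:=e^{\tau t}\chi v$, which belongs to $H^1(\Cy\setminus K)$ by the above. We test \eqref{veq} with $e^{\tau t}\chi\phi$ and integrate by parts in $t$ only. This gives \eqref{weq} with
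\[
h=qw-e^{\tau t}(2\chi'v_t+\chi''v)\in L^2(\Cy),
\]
first for $\phi$ with bounded support and then, by density, for all $\phi\in H^1(\Cy\setminus K)$.

Below, $M_1$ and $M_2$ do not depend on $\tau$. We apply \eqref{cacc} to $\psi=e^{\tau t}\chi/t$, for which $\psi'=(\tau-1/t)\psi+e^{\tau t}\chi'/t$, and obtain
\[
\|w/t\|_{H^1}\le4\tau\|w/t\|+M_1e^{\tau(T+1)}.
\]
Since $qw=(tq)(w/t)$, Proposition \ref{p:carl}, \eqref{sob} and \eqref{small} now yield
\[
\tau\|w/t\|\le\|h\|\le\tfrac18\|w/t\|_{H^1}+e^{\tau(T+1)}\|2\chi'v_t+\chi''v\|
\le\tfrac\tau2\|w/t\|+M_2e^{\tau(T+1)}.
\]
It follows that
\[
e^{\tau(T+2)}\|v/t\|_{L^2(\{t>T+2\})}\le\|w/t\|\le2M_2e^{\tau(T+1)},
\]
and we conclude by letting $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ucp}]
Since $tq\in L^p$, condition \eqref{small} holds for large $T$. By Propositions \ref{p:mon}, \ref{p:eq} and \ref{p:van}, $u$ vanishes in a neighbourhood of $0$. So the open set $Z$ of points of $B_R\setminus\Gamma$ near which $u$ vanishes is not empty.

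The same argument propagates the zero set. Given $x_0\in Z$, we apply Propositions \ref{p:eq} and \ref{p:van} in a small ball centred at $x_0$, with no crack and with $\kappa=0$, that is, with $x=x_0+e^{-t}\theta$. Here
\[
\|tq\|_{L^p(\{t>T\})}\le\Big(\sup_{t>T}te^{-t}\Big)\|f\|_{L^p(B_{e^{-T}}(x_0))},
\]
and $f\in L^p_{\rm loc}(B_R\setminus\Gamma)$. Hence $u$ vanishes in a ball $B_\rho(x_0)$, where $\rho>0$ can be chosen uniformly for $x_0$ in a compact subset of $B_R\setminus\Gamma$. This shows that $Z$ is relatively closed in $B_R\setminus\Gamma$. The latter set is connected, because the two half-balls communicate near $-\frac R2\be\notin\Gamma$. Therefore $u\equiv0$.
\end{proof}

\begin{remark}
The regularity of the edge was used only to obtain \eqref{mon}. For $\kappa=0$, property \eqref{mon} says that the crack is star-shaped about $0$ near the origin. So Theorem \ref{t:ucp} also holds, with no regularity at all, for every closed $\Gamma\subset\{x_N=0\}$ which is star-shaped about $0$ and does not disconnect $B_R$.
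\end{remark}

\section{Neumann eigenvalues on the cut sphere}\label{sec:eig}

In this section we describe the homogeneous solutions for the straight crack. Let $\Hs:=H^1(B_1\setminus\tilde\Gamma)$, with the scalar product
\[
(v,w)_\Hs:=\int_{B_1}\nabla v\cdot\nabla w\,dy+\int_{\Sp}vw\,dS ,
\]
whose norm is equivalent to the usual one. Let $\Hs_0$ be the subspace of functions with zero trace on $\Sp$.

By Rellich's theorem on the two hemispheres and the spectral theorem, $L^2(\Sp)$ has an orthonormal basis of eigenfunctions of \eqref{sphere}. Given an eigenfunction $Y$, we write its eigenvalue as $\mu=\sigma(\sigma+N-2)$ with $\sigma\ge0$, and set $P(y):=|y|^\sigma Y(y/|y|)$. Then $P\in\Hs$ and, for all $v\in\Hs$,
\begin{equation}\label{green}
\int_{B_1}\nabla P\cdot\nabla v\,dy=\int_0^1\frac{d}{dr}\left(\sigma r^{\sigma+N-2}\int_{\Sp}Y(\theta)v(r\theta)\,dS\right)dr=\sigma\int_{\Sp}Yv\,dS .
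\end{equation}
Indeed, the first equality follows from polar coordinates and \eqref{sphere}, tested with $v(r\cdot)$. The second is clear for bounded $v$, and the resulting identity extends to $\Hs$ by truncation.

\begin{proposition}\label{p:eig}\quad
\begin{enumerate}[\rm(i)]
\item Every eigenvalue of \eqref{sphere} is one of the numbers $\mu_k$; equivalently, $2\sigma\in\N$.
\item Let $E_k$ be the space of the functions $|y|^{k/2}Y(y/|y|)$, where $Y$ solves \eqref{sphere} with $\mu=\mu_k$. Then $\Hs$ is the orthogonal sum $\Hs_0\oplus E_0\oplus E_1\oplus\cdots$.
\item If $P\in E_k\setminus\{0\}$, then neither of the two traces of $P$ on $\tilde\Gamma\cap B_1$ vanishes identically.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Call $Q$ an entire solution if $Q\in H^1(B_r\setminus\tilde\Gamma)$ for all $r>0$ and $\int\nabla Q\cdot\nabla\phi\,dy=0$ for all $\phi\in H^1(\R^N\setminus\tilde\Gamma)$ with bounded support. By \eqref{green} and scaling, $P$ is an entire solution.

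Translations in $y'$ preserve $\tilde\Gamma$. Hence the difference quotients of an entire solution $Q$ in a direction $y_i$, $i\le N-2$, are entire solutions. They are bounded in each $L^2(B_r)$, and so in each $H^1(B_r\setminus\tilde\Gamma)$ by Caccioppoli's inequality. Thus $\partial_{y_i}Q$ is an entire solution.

It follows that every $\partial^\alpha_{y'}P$ is an entire solution, homogeneous of degree $\sigma-|\alpha|$. Being in $L^2(B_1)$, it vanishes if $\sigma-|\alpha|\le-N/2$. Choose $\alpha$ of maximal length with $Q:=\partial^\alpha_{y'}P\not\equiv0$ (if $N=2$, take $Q=P$). Then $Q$ does not depend on $y'$. Writing $(y_{N-1},y_N)=\rho(\cos\vartheta,\sin\vartheta)$ with $0<\vartheta<2\pi$, we have $Q=\rho^\beta\varphi(\vartheta)$, where $\beta=\sigma-|\alpha|$. By even reflection, $Q$ is smooth up to each face of the crack away from the edge. Therefore
\[
\varphi''+\beta^2\varphi=0\quad\text{in }(0,2\pi),\qquad\varphi'(0)=\varphi'(2\pi)=0 .
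\]
This forces $2\beta\in\mathbb Z$, whence $2\sigma\in\N$.

(ii) By \eqref{green}, $(P,v)_\Hs=(1+\sigma)\int_{\Sp}Yv\,dS$. So the spaces $E_k$ are mutually orthogonal. By (i), $v$ is orthogonal to all of them exactly when its trace on $\Sp$ is orthogonal to every eigenfunction, that is, when $v\in\Hs_0$.

(iii) Suppose that the trace from one side vanishes. Near the point $\be/2$, the even reflection of $P$ from that side is harmonic and has zero Cauchy data on $\{y_N=0\}$, so it vanishes. As $P$ is analytic in the connected set $\R^N\setminus\tilde\Gamma$, we get $P\equiv0$.
\end{proof}

Conversely, each $\mu_k$ is an eigenvalue, as the function $\rho^{k/2}\cos(k\vartheta/2)$ shows; we shall not need this.

\section{Asymptotics at the crack's tip}\label{sec:asym}

In this section $u\not\equiv0$ is a weak solution to \eqref{op}. Unique continuation being already known, a simple shear is enough to straighten the edge. The map $F(y):=y+g(y')\be$ preserves the Lebesgue measure and sends $\tilde\Gamma$ onto $\Gamma$. We fix $r_0\in(0,1)$ with $\overline{F(B_{r_0})}\subset B_R$, and in $B_{r_0}$ we set
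\[
U:=u\circ F,\qquad\tilde f:=f\circ F\in L^{p_0}(B_{r_0}),\qquad A:=J_F^{-1}(J_F^{-1})^T=\Id+O(|y|).
\]
For $0<r\le r_0$ let $U_r:=U(r\cdot)\in\Hs$. Elements of $\Hs_0$ can be extended by zero, so a change of variables in \eqref{op} gives
\begin{equation}\label{Ueq}
\int_{B_1}\nabla U_r\cdot\nabla\phi\,dy=\int_{B_1}\Big((\Id-A(ry))\nabla U_r\cdot\nabla\phi+r^2\tilde f(ry)U_r\phi\Big)\,dy\quad\text{for all }\phi\in\Hs_0 .
\end{equation}
Let $\delta:=\min\{1,2-N/p_0\}>0$. By the inequalities of H\"older and Sobolev, the right-hand side is at most $Cr^\delta\|U_r\|_\Hs\|\phi\|_\Hs$ in absolute value. Let $\Pi_k$ and $\Pi_*$ be the orthogonal projections of $\Hs$ onto $E_k$ and $\Hs_0$. For $\phi=\Pi_*U_r$ the left-hand side of \eqref{Ueq} equals $\|\phi\|_\Hs^2$, and therefore
\begin{equation}\label{err}
\|\Pi_*U_r\|_\Hs\le Cr^\delta\|U_r\|_\Hs .
\end{equation}

\begin{proposition}\label{p:lim}
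There are $k_0\in\N$ and $\Phi\in E_{k_0}\setminus\{0\}$ such that $r^{-k_0/2}U_r\to\Phi$ in $\Hs$ as $r\to0^+$.
\end{proposition}

\begin{proof}
Let $r_n:=2^{-n}r_0$ and $V_n:=U_{r_n}$. The dilation $Dv:=v(\cdot/2)$ is bounded on $\Hs$ and acts on $E_k$ as multiplication by $2^{-k/2}$. By Proposition \ref{p:eig}(ii) and \eqref{err},
\begin{equation}\label{rec}
V_{n+1}=DV_n=\sum_{k\in\N}2^{-k/2}\Pi_kV_n+R_n,\qquad\|R_n\|_\Hs\le Cr_n^\delta\|V_n\|_\Hs,
\end{equation}
where $R_n:=D\Pi_*V_n$. Let
\[
\gamma:=\sup\{\beta\in\R:\|V_n\|_\Hs=O(r_n^\beta)\text{ as }n\to\infty\}.
\]
We have $\gamma>-\infty$ because $D$ is bounded. We also have $\gamma<\infty$, since otherwise $u$ would satisfy \eqref{flat}, contrary to Theorem \ref{t:ucp}. Fix $b\in(\gamma,\gamma+\delta)$. The bound in \eqref{rec} gives
\begin{equation}\label{sum}
\sum_nr_n^{-b}\|R_n\|_\Hs<\infty .
\end{equation}

If $k<2b$, projecting \eqref{rec} onto $E_k$ yields
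\[
r_{n+1}^{-k/2}\Pi_kV_{n+1}-r_n^{-k/2}\Pi_kV_n=r_{n+1}^{-k/2}\Pi_kR_n=O\big(r_n^{b-k/2}\big).
\]
Summing this geometric bound, we find $\Phi_k\in E_k$ such that $\Pi_kV_n=r_n^{k/2}\Phi_k+O(r_n^b)$. For the remaining part $Z_n:=V_n-\sum_{k<2b}\Pi_kV_n$, orthogonality and \eqref{rec} give $\|Z_{n+1}\|_\Hs\le2^{-b}\|Z_n\|_\Hs+\|R_n\|_\Hs$, that is,
\[
r_{n+1}^{-b}\|Z_{n+1}\|_\Hs\le r_n^{-b}\|Z_n\|_\Hs+r_{n+1}^{-b}\|R_n\|_\Hs .
\]
Hence $Z_n=O(r_n^b)$ by \eqref{sum}, and altogether
\[
V_n=\sum_{k<2b}r_n^{k/2}\Phi_k+O(r_n^b)\quad\text{in }\Hs .
\]
Since $b>\gamma$, some $\Phi_k$ is non-zero. Let $k_0$ be the least such index and $\Phi:=\Phi_{k_0}$. Then $r_n^{-k_0/2}V_n\to\Phi$ in $\Hs$. Finally, if $r=\rho r_n$ with $\rho\in[\frac12,1]$, then
\[
r^{-k_0/2}U_r-\Phi=\rho^{-k_0/2}\big(r_n^{-k_0/2}V_n-\Phi\big)(\rho\,\cdot),
\]
and these dilations are uniformly bounded on $\Hs$. This proves the claim.
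\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trace}]
Suppose that $u\not\equiv0$, and let $k_0$ and $\Phi$ be given by Proposition \ref{p:lim}. By assumption, one of the two traces of $r^{-k_0/2}U_r$ on $\tilde\Gamma\cap B_1$ tends to zero uniformly. It also converges in $L^2$ to the corresponding trace of $\Phi$. This contradicts Proposition \ref{p:eig}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:asym}]
By homogeneity, the convergence in Proposition \ref{p:lim} holds in $H^1(B_2\setminus\tilde\Gamma)$. We have
\[
u(\la x)=U_\la(G_\la(x)),\qquad G_\la(x):=x-\la^{-1}g(\la x')\be .
\]
The maps $G_\la$ preserve the measure and the coordinate $x_N$, and they tend to the identity in $C^1(\overline{B_1})$. Therefore $h_\la\to h$ in $L^2(B_2)$ implies $h_\la\circ G_\la\to h$ in $L^2(B_1)$, as one sees by approximating $h$ with continuous functions. We apply this to $\la^{-k_0/2}U_\la$ and to its gradient, and conclude by the chain rule.
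\end{proof}

\begin{remark}
The additional information in \cite[Theorem 8.3]{FS} can be read off from Proposition \ref{p:lim}. First, by \eqref{green}, the Almgren frequency of $U$ tends to $\int_{B_1}|\nabla\Phi|^2\,dy\big/\int_{\Sp}\Phi^2\,dS=k_0/2$.

Second, let $N\ge3$, let $Y$ be any eigenfunction with eigenvalue $\mu_{k_0}$, and set $\alpha(r):=r^{-k_0/2}\int_{\Sp}U_rY\,dS$. For $0\le\la<r\le r_0$ define in $B_r$
\[
\phi_\la(y):=\big(\max\{|y|,\la\}^{2-N-k_0}-r^{2-N-k_0}\big)|y|^{k_0/2}Y(y/|y|).
\]
For $\la>0$, the computation in \eqref{green}, made in $B_\la$ and in $B_r\setminus B_\la$, gives
\[
\int_{B_r}\nabla U\cdot\nabla\phi_\la\,dy=(N-2+k_0)\big(\alpha(\la)-\alpha(r)\big).
\]
Using \eqref{Ueq} and letting $\la\to0^+$, we obtain the coefficients of the profile:
\[
\int_{\Sp}\Phi Y\,dS=\alpha(r)+\frac1{N-2+k_0}\int_{B_r}\big((\Id-A)\nabla U\cdot\nabla\phi_0+\tilde fU\phi_0\big)\,dy .
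\]
The passage to the limit is justified because $\|U_\la\|_\Hs=O(\la^{k_0/2})$, so that the ball $B_\la$ (for $\phi_\la$) and the annulus $B_\la\setminus B_{\la/2}$ (for $\phi_0$) each contribute $O(\la^\delta)$ to the last integral. Only the properties $A=\Id+O(|y|)$ and $\tilde f\in L^{p_0}$ of the coefficients enter these arguments. They therefore apply also to the straightening map of \cite{FS}, and Fubini's theorem turns the last identity into the formula given there.
\end{remark}

\end{document}
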